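\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\Gr{\mathcal{G}}
\def\Cl{\mathcal{C}}
\def\d{\,\mathrm{d}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dirichlet energy on Poisson point clouds: a short proof]
{A short proof of the homogenization of the Dirichlet energy on Poisson point clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braides and Caroccia proved that finite-range quadratic interactions on a rescaled planar Poisson cloud $\Gamma$-converge almost surely to a deterministic multiple of the Dirichlet integral, and that sequences of bounded energy are compact. We give a short proof of both statements and of the cell formula for the constant. One summation by parts against a stationary divergence-free flux yields the lower bound and also, through an inequality of Ne\v{c}as, strong compactness. No blow-up, extension operator, subadditive ergodic theorem or two-scale convergence is needed.
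\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\eta$ be a Poisson point cloud in the plane, let $Q$ be the unit square, and let two sites interact when their distance is less than a fixed radius $\lambda$. Shrinking the cloud by a factor $\e$ leads to the energies
\[
\F_\e(u;Q)=\sum_{x\in\e\eta\cap Q}\ \sum_{y\in\e\eta,\ |y-x|<\lambda\e}|u(x)-u(y)|^2 .
\]
Braides and Caroccia \cite{BC} showed that for large $\lambda$ these energies $\Gamma$-converge almost surely to $\Xi\int_Q|\nabla u|^2$, where the deterministic constant $\Xi$ is given by a cell formula. They also proved the accompanying compactness theorem.

The difficulty is that the cloud has holes, isolated sites and crowded regions, so that the energy does not control all the values of $u$. For this reason convergence is expressed in \cite{BC} through averages on \emph{regular grids}, which are families of well-behaved paths of sites. There, compactness comes from a theorem on lattice energies applied at a mesoscopic scale, and $\Xi$ from a uniform subadditive ergodic theorem. The lower bound is proved by blow-up, with cut-off functions built on nested circuits of the grid, and the upper bound by gluing solutions of cell problems.

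Our proof replaces these steps by the use of one object, the stationary divergence-free flux $J$ on the edges of the interaction graph, which is obtained by an orthogonal projection. Let $u_\e$ be bounded, with bounded energy, and let $\bar u_\e(z)$ be its value at the site of the infinite cluster nearest to $z$. A summation by parts shows that
\begin{equation}\label{eq:idea}
\Xi\,\nabla\bar u_\e=\Lambda_\e+\operatorname{div}R_\e,\qquad R_\e\to0\ \text{ in }L^{3/2}_{\rm loc},
\end{equation}
where $\Lambda_\e$ is a local average of $J$ times the discrete gradient of $u_\e$. By the Cauchy--Schwarz inequality $\Lambda_\e$ is bounded as a measure, hence compact in $W^{-1,3/2}$. Therefore $\bar u_\e$ is strongly compact. The same Cauchy--Schwarz inequality is, in the limit, the lower bound with the sharp constant. The upper bound and the cell formula each follow in a few lines from the definition of $J$. Grids serve only to see that $\Xi>0$ and to translate the result into the convergence of \cite{BC}.

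Several other works treat this model. Faggionato \cite{F} proved the homogenization of resolvents and semigroups for general point processes by two-scale convergence, following Zhikov and Piatnitski \cite{ZP}. That method works with weak limits, which do not determine averages on arbitrary grids. Armstrong and Venkatraman \cite{AV} obtained far more precise, quantitative results in the whole supercritical regime; they derive Poincar\'e and Sobolev inequalities from renormalization estimates for continuum percolation. Caroccia \cite{C} proved compactness by means of an extension operator when the interaction radius diverges logarithmically.

Most of our ingredients are known. The construction of $J$, and its use for upper and lower bounds, are classical \cite{PV,K,JKO}; for point processes see \cite{F}. That a relation like \eqref{eq:idea} forces strong compactness is the principle behind Allard's strong constancy lemma \cite{A}; see also \cite{DR}. The choice of paths of small energy in Lemma \ref{lem:grid} is an idea of \cite{BC}. The Appendix combines good boxes, as in \cite{BP,BC}, with Lipschitz percolation \cite{DDGHS,HM}. The step that appears to be new is the derivation of strong compactness from the flux (Proposition \ref{prop:main}), which uses nothing about the shape of the infinite cluster except that it is connected. No result of \cite{BC} is assumed. Besides basic facts on Sobolev spaces we quote the ergodic theorem, the uniqueness of the infinite cluster and the Ne\v{c}as inequality.

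Section \ref{sec:not} contains these three statements and the definitions, and Section \ref{sec:main} the main results. Compactness is proved in Section \ref{sec:comp} and $\Gamma$-convergence in Section \ref{sec:gamma}. The Appendix shows that regular grids exist.

\section{Notation and preliminaries}\label{sec:not}

\subsection{General notation}
We write $Q=(-\frac12,\frac12)^2$, $Q_r=rQ$ and $Q_r(z)=z+rQ$. Balls $B_r(z)$ are open, $|A|$ is the Lebesgue measure of $A$, and $I$ is the identity matrix. For an open square $U$, let $W^{-1,3/2}(U)$ be the dual of $W^{1,3}_0(U;\R^2)$. The \emph{Ne\v{c}as inequality} \cite{N} states that
\begin{equation}\label{eq:necas}
\Bigl\|w-\frac1{|U|}\int_Uw\Bigr\|_{L^{3/2}(U)}\le C_U\|\nabla w\|_{W^{-1,3/2}(U)}\qquad\text{for all }w\in L^{3/2}(U).
\end{equation}
It is the dual form of the solvability of $\operatorname{div}\Phi=g$ in $W_0^{1,3}$ for $g\in L^3$ of mean zero \cite[Theorem III.3.1]{G}.

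\subsection{Poisson point clouds}
Let $\eta$ be a Poisson point process of intensity $1$ on $\R^2$, regarded as a set of \emph{sites}. Almost surely no two sites have a common coordinate. An \emph{edge} is an ordered pair of sites with $0<|x-y|<\lambda$, written $x\sim y$. A \emph{chain} is a sequence of sites joined by edges, and a \emph{cluster} is a connected component of this graph. We use the same words for $\eta_\e=\e\eta$. Almost surely \emph{there is at most one infinite cluster} \cite[Theorem 3.6]{MR}.

A measure, or a field defined on sites, on edges or on $\R^2$, is \emph{stationary} if it is a measurable function of $\eta$ that commutes with translations. For a stationary edge field $F$ we set
\[
\langle F\rangle=\E\sum_{x\sim y,\ x\in Q}F(x,y).
\]
The mean $\langle F\rangle$ does not change when the arguments of $F$ are exchanged. Indeed, the expected sum over $x\in Q$, $y\in Q+k$ equals the one over $x\in Q-k$, $y\in Q$, and we may sum over $k\in\Z^2$.

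We use the \emph{ergodic theorem} in the following form. Let $\mu$ be a stationary, possibly matrix-valued, measure with $\E|\mu|(Q)<\infty$. Then, almost surely,
\[
\lim_{\e\to0}\e^2\int\varphi(\e\zeta)\d\mu(\zeta)=\E[\mu(Q)]\int\varphi\d z
\]
for every Riemann integrable $\varphi$ with compact support. If $|\mu|(Q)\in L^p(\mathbb P)$ with $1\le p<\infty$, then also $K^{-2}\mu(Q_K)\to\E\mu(Q)$ in $L^p(\mathbb P)$ as $K\to\infty$. See \cite[Corollary 10.19]{Ka}; one passes from rectangles with a vertex at $0$ to general $\varphi$ by linearity and monotone approximation. In particular, if $\langle|F|\rangle<\infty$,
\begin{equation}\label{eq:erg}
\lim_{\e\to0}\e^2\sum_{x\sim y}\varphi(\e x)F(x,y)=\langle F\rangle\int\varphi\d z .
\end{equation}
We shall apply the theorem to countably many measures, none of which depends on the functions $u_\e$. All our statements therefore hold on one event of probability one.

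\subsection{Dirichlet energy on point clouds}
Functions on $\eta_\e$ are taken to be defined at every site, after an arbitrary extension if necessary. For $A\subset\R^2$ let
\[
\F_\e(u;A)=\sum_{x\in\eta_\e\cap A}\ \sum_{y\in\eta_\e\cap B_{\lambda\e}(x)}|u(x)-u(y)|^2 .
\]
This is a measure in $A$, and it does not increase when $u$ is composed with a $1$-Lipschitz function. We denote by $\hat u$ the extension of $u$ that is constant on the Voronoi cells of $\eta_\e$.

\subsection{Regular grids}
Let $\alpha>0$ and $\lambda>2/\alpha$. The set $\eta^\alpha(\lambda)$ consists of the sites $x$ such that $\#(\eta\cap B_\lambda(x))\le\lambda^2/\alpha$ and whose Voronoi cell has inradius greater than $\alpha$ and diameter less than $1/\alpha$. A \emph{path} is a sequence of sites in which consecutive Voronoi cells share a side. A path in $\eta^\alpha(\lambda)$ is thus a chain.

For $t>0$, the \emph{tiles} are the squares $Q_t(z)$, $z\in t\Z^2$, that meet $Q$. They fill a square, which splits into \emph{rows} and into \emph{columns} of width $t$. The following is \cite[Definition 2.5]{BC}.

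\begin{definition}\label{def:grid}
The class $\Gr_t(\Upsilon;\eta_\e)$ of \emph{regular grids} consists of the families of paths in $\eta_\e$, with $M$ horizontal paths for each row and $M$ vertical paths for each column, such that:
\begin{itemize}
\item[a)] all their sites belong to $\e\eta^\alpha(\lambda)$;
\item[b)] each horizontal path lies inside its row and joins its left and right sides;
\item[c)] each vertical path lies inside its column and joins its top and bottom sides;
\item[d)] $M$, and the number of sites of each path in each tile of its row or column, lie between $t/(\Upsilon\e)$ and $\Upsilon t/\e$;
\item[e)] two horizontal paths, or two vertical paths, are at distance at least $3\lambda\e$;
\item[f)] $\#(\eta_\e\cap B_{\lambda\e}(x))\le\lambda^2/\alpha$ for each site $x$ within distance $3\lambda\e$ of a path;
\item[g)] neighbouring sites of a path are at distance at most $\lambda\e$.
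\end{itemize}
Here a path \emph{joins} two sides if its end sites are at distance less than $\lambda\e/2$ from them. By a), this holds whenever the cells of the end sites touch those sides.
\end{definition}

The next statement is proved in the Appendix.

\begin{theorem}\label{thm:grids}
There is $\alpha_0>0$ with the following property. If $\alpha\le\alpha_0$ and $\lambda>2/\alpha$, there is $\Upsilon_0=\Upsilon_0(\alpha,\lambda)$ such that, almost surely, for every $t>0$ the class $\Gr_t(\Upsilon_0;\eta_\e)$ is nonempty for all small $\e$.
\end{theorem}

As in \cite{BC}, such $\alpha$ and $\lambda$ are fixed from now on.

\subsection{A notion of convergence for functions on Poisson point clouds}
We identify a grid $G$ with the set of its sites. Let $(u)^G_S$ be the average of $u$ on $G\cap S$, and let $T^Gu$ be the function equal to $(u)_S^G$ on each tile $S$.

\begin{definition}\label{def:conv}
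Let $u_\e:\eta_\e\to\R$ and $u\in L^2(Q)$. We say that $u_\e\to u$ \emph{along all grids} if, for every $\Upsilon\ge\Upsilon_0$,
\[
\lim_{t\to0}\ \limsup_{\e\to0}\ \sup_{G\in\Gr_t(\Upsilon;\eta_\e)}\|T^Gu_\e-u\|_{L^2(Q)}=0 .
\]
We say that $u_\e\to u$ \emph{along some grids} if, for some $\Upsilon$,
\[
\liminf_{t\to0}\ \limsup_{\e\to0}\ \inf_{G\in\Gr_t(\Upsilon;\eta_\e)}\|T^Gu_\e-u\|_{L^2(Q)}=0 .
\]
\end{definition}

\begin{remark}\label{rem:conv}
In \cite[Definition 2.7]{BC} one asks, for families of grids $G_{\e,t}$, that $T^{G_{\e,t}}u_\e\to u^t$ as $\e\to0$ and that $u^t\to u$ as $t\to0$. The functions $u^t$ depend on the grids (compare \cite[Lemma 4.3]{BC}): moving the paths inside a tile changes the average of an affine function by an amount of order $t$. Since two families of grids can be interlaced, the inner limits have to be taken along subsequences, as they are in the compactness proof of \cite{BC}.

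The two notions above lie on either side of that definition. If it is satisfied by even one family of grids, then $u_\e\to u$ along some grids. If $u_\e\to u$ along all grids, then for every family and every small $t$ the functions $T^{G_{\e,t}}u_\e$ are eventually bounded in a finite-dimensional space, and all their limit points $u^t$ tend to $u$. We shall always assume the weaker notion and prove the stronger one.
\end{remark}

\section{The main results}\label{sec:main}

The following are Theorems 3.1 and 3.3 of \cite{BC}. In both, $\e$ may also be restricted to any sequence tending to $0$.

\begin{theorem}[Compactness]\label{thm:comp}
Almost surely the following holds. If $A$ is an open neighbourhood of $\overline Q$ and
\[
\sup_\e\Bigl\{\F_\e(u_\e;A)+\e^2\sum_{x\in\eta_\e\cap Q}u_\e(x)^2\Bigr\}<\infty,
\]
then a subsequence of $u_\e$ converges along all grids to some $u\in W^{1,2}(Q)$.
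\end{theorem}

For $\xi\in\R^2$, the \emph{cell problem} is
\[
\mathrm m(\xi;Q_T)=\inf\bigl\{\F_1(v;Q_T)\ :\ v:\eta\to\R,\ \ v(x)=\xi\cdot x\text{ if }\operatorname{dist}(x,\partial Q_T)\le2\lambda\bigr\}.
\]

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
There is a deterministic constant $\Xi>0$ such that the following hold almost surely.
\begin{itemize}
\item[(i)] For every $\xi\in\R^2$, $\ \lim_{T\to\infty}T^{-2}\,\mathrm m(\xi;Q_T)=\Xi|\xi|^2$.
\item[(ii)] If $u_\e\to u$ along some grids, then
\[
\liminf_{\e\to0}\F_\e(u_\e;Q)\ge\Xi\int_Q|\nabla u|^2\d z,
\]
where the right-hand side is $+\infty$ if $u\notin W^{1,2}(Q)$.
\item[(iii)] For every $u\in W^{1,2}(Q)$ there are $u_\e$ such that $u_\e\to u$ along all grids, $\hat u_\e\to u$ in $L^2(Q)$, and
\[
\lim_{\e\to0}\F_\e(u_\e;Q)=\Xi\int_Q|\nabla u|^2\d z .
\]
\end{itemize}
\end{theorem}

\section{Proof of the compactness theorem}\label{sec:comp}

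\subsection{The flux}
For a function $f$ on $\eta$ and an edge $x\sim y$ we write $Df(x,y)=f(y)-f(x)$ and $\tau(x,y)=y-x$.

\begin{lemma}\label{lem:flux}
There are a constant $\Xi>0$, a stationary $\R^2$-valued edge field $J$, and bounded stationary fields $f_k:\eta\to\R^2$ such that, with $J_k=\tau+Df_k$,
\begin{equation}\label{eq:Xi}
\langle|J_k-J|^2\rangle\to0,\qquad \langle J\otimes J\rangle=\langle J\otimes\tau\rangle=\Xi I,
\end{equation}
and almost surely
\begin{equation}\label{eq:div}
J(y,x)=-J(x,y),\qquad\sum_{y:\,y\sim x}J(x,y)=0\quad\text{for every }x\in\eta .
\end{equation}
Moreover, there is almost surely exactly one infinite cluster $\Cl$, and $J=0$ outside $\Cl$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of stationary $\R^2$-valued edge fields with norm $\langle|F|^2\rangle^{1/2}$. Let $\mathcal P$ be the closure of the fields $Df$ with $f$ bounded and stationary, and let $J$ be the element of least norm in $\tau+\mathcal P$. It is a limit of fields $J_k$ as in the statement, hence antisymmetric. Each component of $J$ is orthogonal to each component of any element of $\mathcal P$. Thus $\langle J\otimes J\rangle=\langle J\otimes\tau\rangle$, and
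\[
0=\langle J\cdot Df\rangle=-2\,\E\sum_{x\in\eta\cap Q}f(x)\cdot\sum_{y:\,y\sim x}J(x,y).
\]
Taking for $f(x)$ the componentwise sign of the inner sum gives \eqref{eq:div}.

Let $\Theta$ be the rotation by $\pi/2$. The isometry $F\mapsto\Theta^{-1}F(\Theta x,\Theta y;\Theta\eta)$ fixes $\tau$ and preserves $\mathcal P$, so it fixes $J$. The symmetric matrix $\langle J\otimes J\rangle$ therefore commutes with $\Theta$, and equals $\Xi I$ for some $\Xi\ge0$.

To see that $\Xi>0$, apply Theorem \ref{thm:grids} with $t=1$ and $\e=1/T$. For large $T$, the square $Q_T$ is crossed horizontally by at least $T/\Upsilon_0$ disjoint chains, each with at most $\Upsilon_0T$ edges. Since $f_k$ is bounded, the sum of $J_k\cdot e_1$ along each of them is $T+O(1)$. The Cauchy--Schwarz inequality and \eqref{eq:erg} give $\langle(J_k\cdot e_1)^2\rangle\ge\Upsilon_0^{-2}$, whence $\Xi\ge\Upsilon_0^{-2}$.

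By \eqref{eq:div},
\begin{equation}\label{eq:parts}
\sum_{x\sim y}Dw(x,y)\,J(x,y)=0\qquad\text{for every finitely supported }w:\eta\to\R .
\end{equation}
On a finite cluster the components of $J_k$ have the form $Dw$ with $w$ supported in the cluster. Hence $J\cdot J_k$ sums to zero over its edges. Along a subsequence $J_k\to J$ almost surely on every edge, so $J=0$ on finite clusters. Since $\Xi>0$, \eqref{eq:erg} shows that there is an infinite cluster, and we know that it is unique.
\end{proof}

\subsection{Compactness on the infinite cluster}
For $u:\eta_\e\to\R$ and $z\in\R^2$, let $\bar u(z)$ be the value of $u$ at the site of $\e\Cl$ nearest to $z$, ties being broken lexicographically. The next proposition is the core of the paper.

\begin{proposition}\label{prop:main}
Let $U$ be an open square and let $\e\to0$ along a sequence. Suppose that $\F_\e(u_\e;U)\to E<\infty$ and that, for some $c>0$ and all small $\e$,
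\begin{equation}\label{eq:tight}
|\{z\in U:\ |\bar u_\e(z)|\le1/c\}|\ge c .
\end{equation}
Then a subsequence of $\bar u_\e$ converges a.e.\ in $U$ to some $v\in W^{1,2}(U)$, and $\Xi\int_U|\nabla v|^2\d z\le E$.
\end{proposition}

\begin{proof}
In the first three steps we assume that the $u_\e$ are uniformly bounded, say $|u_\e|\le1$. Fix an open square $V\Subset U$ and $K\in\N$.
\smallskip

\textbf{Step one:} \textit{summation by parts.}
For $\Phi\in C_c^\infty(V;\R^2)$ let $\Phi_\e(z)$ be the mean of $\Phi$ on $Q_{K\e}(z)$, and set
\[
\Lambda_\e(\Phi)=\e\sum_{x\sim y}\bigl(u_\e(\e y)-u_\e(\e x)\bigr)\,J(x,y)\cdot\Phi_\e(\e x).
\]
If $K\e$ is small, then $\Phi_\e$ is supported in $U$, so that
\begin{equation}\label{eq:CS}
|\Lambda_\e(\Phi)|^2\le\F_\e(u_\e;U)\ \e^2\sum_{x\sim y}\bigl(J(x,y)\cdot\Phi_\e(\e x)\bigr)^2 .
\end{equation}
By \eqref{eq:div} the terms $u_\e(\e x)J(x,y)\cdot\Phi_\e(\e x)$ sum to zero. Exchanging $x$ and $y$ in the other terms, we find
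\[
\Lambda_\e(\Phi)=-\e\sum_{x\sim y}u_\e(\e x)\,J(x,y)\cdot\bigl(\Phi_\e(\e y)-\Phi_\e(\e x)\bigr).
\]
Let $\theta_{xy}(\zeta)$ be the fraction of the segment $[x,y]$ that lies in $Q_K(\zeta)$. Integrating $\nabla\Phi_\e$ along $[\e x,\e y]$ gives
\[
\Phi_\e(\e y)-\Phi_\e(\e x)=\frac1{\e K^2}\int\theta_{xy}(z/\e)\,\nabla\Phi(z)(y-x)\d z .
\]
Hence, with $a_{xy}(\zeta)=K^{-2}\theta_{xy}(\zeta)\,J(x,y)\otimes(y-x)$,
\begin{equation}\label{eq:W}
\Lambda_\e(\Phi)=-\int_VW_\e:\nabla\Phi\d z,\qquad W_\e(z)=\sum_{x\sim y}u_\e(\e x)\,a_{xy}(z/\e).
\end{equation}

\textbf{Step two:} \textit{$W_\e$ is close to $\Xi\bar u_\e I$.}
Consider the stationary fields $\mathbf A_K=\sum_{x\sim y}a_{xy}$ and $\beta_K=\sum_{x\sim y}|a_{xy}|$. Let $N$ be the number of edges starting in $Q_{K+2\lambda}$, and $Y$ the sum of $|J|^2$ over them. Then $\beta_K(0)\le\lambda(NY)^{1/2}$, so
\[
\E\,\beta_K(0)^{3/2}\le\lambda^{3/2}(\E N^3)^{1/4}(\E Y)^{3/4}<\infty .
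\]
We have $\mathbf A_K(0)=K^{-2}\sigma(Q_K)$, where the stationary measure $\sigma$ spreads the mass $J\otimes\tau$ uniformly along each edge. Moving masses by a bounded distance does not change the intensity, so $\E\sigma(Q)=\langle J\otimes\tau\rangle=\Xi I$. By the ergodic theorem in $L^{3/2}$,
\[
\delta_K:=\E|\mathbf A_K(0)-\Xi I|^{3/2}\to0\qquad\text{as }K\to\infty .
\]
Since $J=0$ outside $\Cl$,
\begin{equation}\label{eq:split}
|W_\e(z)-\Xi\bar u_\e(z)I|\le|\mathbf A_K(z/\e)-\Xi I|+\beta_K(z/\e)\,\omega_\e(z),
\end{equation}
where $\omega_\e(z)\le2$ is the maximum of $|u_\e(\e x)-\bar u_\e(z)|$ over $x\in\Cl\cap Q_{K+2\lambda}(z/\e)$, or $0$ if there is no such $x$.

We claim that the last term tends to $0$ in $L^{3/2}(V)$. Let $r(\zeta)$ be the least integer $n\ge\beta_K(\zeta)$ such that each site of $\Cl\cap Q_{K+2\lambda}(\zeta)$ is joined to the site of $\Cl$ nearest to $\zeta$ by a chain in $B_n(\zeta)$ with at most $n$ edges. The field $r$ is stationary, and it is finite because $\Cl$ is connected. Fix $n$. Where $r(z/\e)\le n$ we have
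\[
\bigl(\beta_K(z/\e)\,\omega_\e(z)\bigr)^2\le n^3\F_\e(u_\e;B_{n\e}(z)),
\]
and for small $\e$ the integral of the right-hand side over $V$ is at most $\pi n^5\e^2\F_\e(u_\e;U)\to0$. On the rest of $V$ we use $\omega_\e\le2$ and the ergodic theorem:
\[
\int_{V\cap\{r(z/\e)>n\}}\beta_K(z/\e)^{3/2}\d z\to|V|\,\E\bigl[\beta_K(0)^{3/2}\one_{\{r(0)>n\}}\bigr].
\]
This limit vanishes as $n\to\infty$, which proves the claim.

By \eqref{eq:split} and the ergodic theorem, $\limsup_\e\int_V|W_\e-\Xi\bar u_\e I|^{3/2}\le|V|\delta_K$ for each $K$. We now let $K=K_\e$ tend to infinity so slowly that $K_\e\e\to0$ and this integral tends to $0$. Then \eqref{eq:W} gives
\begin{equation}\label{eq:key}
\Xi\,\nabla\bar u_\e-\Lambda_\e\to0\qquad\text{in }W^{-1,3/2}(V).
\end{equation}

\textbf{Step three:} \textit{compactness and lower bound.}
By \eqref{eq:CS} and \eqref{eq:erg}, $|\Lambda_\e(\Phi)|\le C\|\Phi\|_\infty$ with $C$ independent of $\e$ and $\Phi$. The embedding $W_0^{1,3}(V)\subset C_0(V)$ is compact, and so is its adjoint. Hence $\Lambda_\e$ is precompact in $W^{-1,3/2}(V)$, and by \eqref{eq:key} so is $\nabla\bar u_\e$. Since the means of $\bar u_\e$ are bounded, \eqref{eq:necas} shows that $\bar u_\e$ is precompact in $L^{3/2}(V)$. Exhausting $U$ by squares $V$, we get a subsequence that converges a.e.\ in $U$ to a bounded function $v$.

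For fixed $\Phi\in C_c^\infty(U;\R^2)$ we have $\Phi_\e\to\Phi$ uniformly. By \eqref{eq:key}, \eqref{eq:erg} and \eqref{eq:Xi}, inequality \eqref{eq:CS} becomes in the limit
\[
\Bigl(\Xi\int_Uv\operatorname{div}\Phi\d z\Bigr)^2\le E\,\Xi\int_U|\Phi|^2\d z .
\]
This says that $v\in W^{1,2}(U)$ and $\Xi\int_U|\nabla v|^2\le E$.
\smallskip

\textbf{Step four:} \textit{unbounded functions.}
Applying the above to $\arctan u_\e$, we find a subsequence along which $\bar u_\e$ converges a.e.\ to some $v:U\to[-\infty,\infty]$. Applying it to the truncations of $u_\e$ at the levels $\pm h$, we see that the truncations $v_h$ of $v$ satisfy $\Xi\int_U|\nabla v_h|^2\le E$. By \eqref{eq:tight}, $|v|\le1/c$ on a set of measure at least $c$. The Poincar\'e inequality then bounds $v_h$ in $W^{1,2}(U)$, and we let $h\to\infty$.
\end{proof}

\subsection{Averages on grids}
It remains to compare $\bar u$ with $T^Gu$. For a tile $S$, let $S^*$ be the concentric open square of side $5t$. In this subsection the constants $C$ depend only on $\Upsilon$ and $\alpha$.

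\begin{lemma}\label{lem:grid}
Fix $\Upsilon$ and $t<1$. If $\e$ is small, then for every $G\in\Gr_t(\Upsilon;\eta_\e)$, every tile $S$ and every $u:\eta_\e\to\R$,
\[
\bigl|\{z\in S^*:\ |\bar u(z)-(u)_S^G|^2\le C\F_\e(u;S^*)\}\bigr|\ge t^2/C .
\]
\end{lemma}

\begin{proof}
Give each path $\gamma$ of $G$ the cost $\kappa(\gamma)=\sum_{x\in\gamma\cap S^*}\F_\e(u;\{x\})^{1/2}$. A path has at most $Ct/\e$ sites in $S^*$, and a site lies on at most two paths. Therefore
\begin{equation}\label{eq:cost}
\sum_\gamma\kappa(\gamma)^2\le\frac{Ct}\e\F_\e(u;S^*).
\end{equation}
The \emph{curve} of a path is the polygonal line through its sites, prolonged perpendicularly to the two sides that the path joins. It is covered by the balls of radius $\lambda\e/2$ centred at these sites.

Let $R$ be the closed rectangle formed by $S$ and the tiles touching it. It has at most three rows and three columns. By \eqref{eq:cost} and d), we can select for each of them a path $\gamma_l$ with $\kappa(\gamma_l)^2\le C\F_\e(u;S^*)$. Take an arc of its curve that crosses $R$ from side to side. Every horizontal arc meets every vertical one, so the union $Z\subset R$ of these arcs is connected. Fix a site $x_0$ of a selected path at distance less than $\lambda\e/2$ from $Z$.

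Let $x\in G\cap S$ lie on a path $\gamma$, say horizontal. Since $t<1$, the tile $S$ has a neighbour in its row, say on the right. Follow the curve of $\gamma$ from $x$ towards its right end. Before leaving $R$ it crosses a neighbour of $S$ horizontally, either the right one or the left one, and so it meets the vertical arc of that column. Thus $x$ and $Z$ lie in a connected subset of $R$ covered by the balls of radius $\lambda\e/2$ centred at the sites of $\gamma$ and of the $\gamma_l$ in $S^*$. Centres of overlapping balls are joined by an edge. Hence a chain of distinct such sites leads from $x$ to $x_0$, and
\[
|u(x)-u(x_0)|\le\kappa(\gamma)+\sum_l\kappa(\gamma_l).
\]
Now $\#(G\cap S)\ge(t/(\Upsilon\e))^2$, and each path has at most $\Upsilon t/\e$ sites in $S$. By \eqref{eq:cost}, the average of $|u-u(x_0)|^2$ on $G\cap S$ is at most $C\F_\e(u;S^*)$, and so is the variance of $u$ on $G\cap S$. Consequently
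\begin{equation}\label{eq:half}
|u(x)-(u)_S^G|^2\le C\F_\e(u;S^*)\qquad\text{for at least half of the sites }x\in G\cap S .
\end{equation}

We have also shown that $G\cap S$ lies in one cluster. The intensity of the sites that belong to finite clusters with at least $n$ elements tends to $0$ as $n\to\infty$; fix $n$ for which it is less than $\Upsilon^{-2}$. By the ergodic theorem, for small $\e$ each tile contains fewer than $(t/(\Upsilon\e))^2$ such sites of $\eta_\e$. It follows that $G\cap S\subset\e\Cl$. Therefore $\bar u=u(x)$ inside the Voronoi cell of each $x\in G\cap S$. These cells lie in $S^*$ and have area at least $\pi\alpha^2\e^2$, so \eqref{eq:half} gives the result.
\end{proof}

\begin{corollary}\label{cor:grid}
Let $U$ be an open square, and let $U_t$ be the union of the tiles $S$ with $S^*\subset U$. Suppose that $\F_\e(u_\e;U)\le E$ and that $\bar u_\e\to v$ in measure on $U$, with $v\in W^{1,2}(U)$. Then for all $\Upsilon$ and $t<1$,
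\[
\limsup_{\e\to0}\ \sup_{G\in\Gr_t(\Upsilon;\eta_\e)}\int_{U_t}|T^Gu_\e-v|^2\d z\le Ct^2\Bigl(E+\int_U|\nabla v|^2\d z\Bigr).
\]
\end{corollary}

\begin{proof}
Let $S\subset U_t$ and let $v_S$ be the mean of $v$ on $S^*$, so that $\int_{S^*}|v-v_S|^2\le Ct^2\int_{S^*}|\nabla v|^2$. Fix $\delta>0$. By Chebyshev's inequality and convergence in measure, for small $\e$ and every $G$ the set in Lemma \ref{lem:grid} contains a point where $|v-v_S|^2\le C\int_{S^*}|\nabla v|^2$ and $|\bar u_\e-v|\le\delta$. Hence
\[
\int_S|T^Gu_\e-v|^2\le2t^2|(u_\e)_S^G-v_S|^2+2\int_S|v-v_S|^2\le Ct^2\Bigl(\F_\e(u_\e;S^*)+\int_{S^*}|\nabla v|^2+\delta^2\Bigr).
\]
A point lies in at most $25$ squares $S^*$. Sum over $S$ and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
Choose an open square $U$ with $\overline Q\subset U\subset A$, and a subsequence along which $\F_\e(u_\e;U)$ converges. Take $G_\e\in\Gr_{1/5}(\Upsilon_0;\eta_\e)$ and the tile $S=Q_{1/5}$, for which $S^*=Q$. By Jensen's inequality,
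\[
|(u_\e)_S^{G_\e}|^2\le25\,\Upsilon_0^2\,\e^2\sum_{x\in\eta_\e\cap Q}u_\e(x)^2,
\]
which is bounded. Lemma \ref{lem:grid} then gives \eqref{eq:tight}. By Proposition \ref{prop:main}, a subsequence of $\bar u_\e$ converges a.e.\ to some $u\in W^{1,2}(U)$. For small $t$ the set $U_t$ covers $Q$ up to a null set, so $u_\e\to u$ along all grids by Corollary \ref{cor:grid}.\qed

\section{Proof of the $\Gamma$-convergence theorem}\label{sec:gamma}

We prove the three parts of Theorem \ref{thm:gamma} with the constant $\Xi$ of Lemma \ref{lem:flux}.

\subsection{The cell problem}
Let $v$ be admissible for $\mathrm m(\xi;Q_T)$ and put $w(x)=(v(x)-\xi\cdot x)\one_{Q_T}(x)$. Then $Dv=\xi\cdot\tau+Dw$ on the edges starting in $Q_T$, and $Dw=0$ on all other edges. From $|Dv|^2\ge2(\xi\cdot J)Dv-(\xi\cdot J)^2$ and \eqref{eq:parts} we get
\[
\F_1(v;Q_T)\ge\sum_{x\sim y,\ x\in Q_T}\bigl(2(\xi\cdot J)(\xi\cdot\tau)-(\xi\cdot J)^2\bigr).
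\]
By \eqref{eq:erg} and \eqref{eq:Xi}, $\liminf_TT^{-2}\mathrm m(\xi;Q_T)\ge\Xi|\xi|^2$.

Conversely, $v(x)=\xi\cdot x+\xi\cdot f_k(x)\one_{Q_{T-4\lambda}}(x)$ is admissible. The field $Dv$ is bounded uniformly in $T$, and it equals $\xi\cdot J_k$ on all but $o(T^2)$ of the edges starting in $Q_T$. Thus $\limsup_TT^{-2}\mathrm m(\xi;Q_T)\le\langle(\xi\cdot J_k)^2\rangle$, which tends to $\Xi|\xi|^2$ as $k\to\infty$.\qed

\subsection{Proof of the lower bound}
Let $u_\e\to u$ along some grids. We may pass to a subsequence along which $\F_\e(u_\e;Q)$ tends to its lower limit $E$, and assume that $E<\infty$. For some $t\le1/5$ there are grids $G_\e\in\Gr_t(\Upsilon;\eta_\e)$ such that $T^{G_\e}u_\e$ is bounded in $L^2(Q)$. The averages on the central tile $Q_t$ are then bounded, and Lemma \ref{lem:grid} gives \eqref{eq:tight} with $U=Q$. By Proposition \ref{prop:main}, along a further subsequence $\bar u_\e\to v$ a.e., where $v\in W^{1,2}(Q)$ and $\Xi\int_Q|\nabla v|^2\le E$. By Corollary \ref{cor:grid}, for every $t<1/6$,
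\[
\|u-v\|_{L^2(Q_{1-6t})}\le\limsup_{\e\to0}\ \inf_{G\in\Gr_t(\Upsilon;\eta_\e)}\|T^Gu_\e-u\|_{L^2(Q)}+Ct,
\]
with $C$ independent of $t$. Taking the lower limit as $t\to0$ gives $u=v$.\qed

\subsection{Proof of the upper bound}
Extend $u$ to a function in $W^{1,2}(\R^2)$ and take $\varphi_k\in C_c^\infty(\R^2)$ converging to it in that space. For $x\in\eta$ set
\[
u_{\e,k}(\e x)=\varphi_k(\e x)+\e\,\nabla\varphi_k(\e x)\cdot f_k(x).
\]
Fix $k$. Since $f_k$ is bounded, $u_{\e,k}(\e y)-u_{\e,k}(\e x)=\e\,\nabla\varphi_k(\e x)\cdot J_k(x,y)+O(\e^2)$ uniformly over the edges. By \eqref{eq:erg} and \eqref{eq:Xi}, for $U=Q$ and for $U=Q_2$,
\[
\lim_{k\to\infty}\lim_{\e\to0}\F_\e(u_{\e,k};U)=\lim_{k\to\infty}\int_U\langle J_k\otimes J_k\rangle\nabla\varphi_k\cdot\nabla\varphi_k\d z=\Xi\int_U|\nabla u|^2\d z .
\]
The cluster $\Cl$ has positive intensity, so every fixed square meets $\e\Cl$ for small $\e$. Hence $\bar u_{\e,k}$ and $\hat u_{\e,k}$ converge to $\varphi_k$ uniformly on $Q_2$ as $\e\to0$.

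Let $u_\e=u_{\e,k(\e)}$, where $k(\e)\to\infty$ slowly enough. Then $\F_\e(u_\e;U)\to\Xi\int_U|\nabla u|^2$ for both squares, and $\bar u_\e,\hat u_\e\to u$ in $L^2(Q_2)$. Corollary \ref{cor:grid} with $U=Q_2$ shows that $u_\e\to u$ along all grids.\qed

\begin{remark}
Planarity matters only in the arguments involving grids. In $\R^d$ one multiplies the energy by $\e^{d-2}$, replaces $\Theta$ by the symmetries of the cube, and replaces $3/2$ by any exponent in $(1,\frac d{d-1})$. Whenever $\Xi>0$, the same proofs then give Proposition \ref{prop:main}, the cell formula, and $\Gamma$-convergence with respect to the convergence in measure of $\bar u_\e$.
\end{remark}

\section{Appendix}

\subsection{Existence of regular grids}
We prove Theorem \ref{thm:grids}. The paths will follow Lipschitz graphs, constructed as in \cite{DDGHS,HM}, so that the bounds d) hold in all tiles at once. We work with the unscaled cloud $\eta$. By symmetry it suffices to construct the horizontal paths.
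\smallskip

\textbf{Step one:} \textit{good points.}
Let $L\ge1$ and $\alpha_0<1/L$, so that $\lambda>2L$. Call $z\in\Z^2$ \emph{good} if both of the following hold, and \emph{bad} otherwise:
\begin{itemize}
\item[I)] each point of $Q_{4L}(Lz)$ is within distance $L/2$ of $\eta$, and distinct sites in $Q_{5L}(Lz)$ are more than $2\alpha$ apart;
\item[II)] $\#(\eta\cap B_{5\lambda}(Lz))\le\lambda^2/\alpha$.
\end{itemize}
Suppose that $z$ is good and that the Voronoi cell of $x$ meets $\overline{Q_L(Lz)}$. By I) and convexity, the cell lies in $\overline{B_{L/2}(x)}$ and has inradius greater than $\alpha$. Moreover $|x-Lz|<\lambda$. By II), $x\in\eta^\alpha(\lambda)$, and the bound in f) holds for all sites within distance $3\lambda$ of $x$.

The probability $q$ that I) fails is as small as we wish if we choose first $L$ large and then $\alpha_0$ small. By the exponential Chebyshev inequality, II) fails with probability at most
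\[
e^{25\pi(e-1)\lambda^2-\lambda^2/\alpha}\le e^{-\lambda^2/(2\alpha)}
\]
for small $\alpha_0$. The events I) are independent within each of the $25$ residue classes modulo $5$. The events II) are independent within each of the at most $121\lambda^2$ classes modulo $\lceil10\lambda\rceil$. If $n\ge1$ given points are bad, one of the two conditions fails for at least half of them. Hence
\begin{equation}\label{eq:bad}
\mathbb P(\text{$n$ given points are all bad})\le2^n\bigl(q^{n/50}+e^{-n/(484\alpha)}\bigr)\le64^{-n}
\end{equation}
for suitable absolute constants $L$ and $\alpha_0$, which we now fix.
\smallskip

\textbf{Step two:} \textit{a stack of Lipschitz graphs.}
Let $s=\lceil6\lambda/L\rceil$. A \emph{walk} in $\Z^2$ may make \emph{descents} $(\pm1,-1)$ and \emph{jumps} $(0,s)$ from any point, and \emph{climbs} $(0,1)$ from bad points only. Call a self-avoiding walk \emph{steep} if at least half of its steps are climbs. By \eqref{eq:bad}, a steep walk with $n$ steps starts from a given point with probability at most $4^n8^{-n}$. By the Borel--Cantelli lemma, almost surely for all large $N$ no steep walk with at least $\sqrt N$ steps starts in $[-N,N]^2$.

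Fix $t$, take $\e$ small, and consider a row dilated by $1/\e$. Put $H=\lfloor t/(2L\e)\rfloor$ and $M=\lfloor H/(2s)\rfloor$. Choose $b\in\Z$ so that the heights between $Lb$ and $L(b+H)$ are inside the row, at distance at least $t/(5\e)$ from its top and bottom. Choose an integer interval $X$ such that $LX$ extends beyond each end of the row by a length between $L$ and $2L$. For $i\in X$ and $1\le m\le M$, let $g_m(i)$ be the supremum of the $h$ such that a walk with at most $m$ jumps leads from $X\times\{b\}$ to $(i,h)$.

We claim that $b\le g_m\le b+H$. The first inequality is clear. If the second fails, erasing loops gives a self-avoiding walk with $a$ climbs, $d$ descents and $j\le M$ jumps such that $a-d+sj>H$. Then $a>d+H/2\ge d+j$. This walk is steep, has more than $H/2$ steps and starts at distance $O(1/\e)$ from the origin, which is impossible for small $\e$.

The suprema are thus attained, and maximality gives
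\[
(i,g_m(i))\text{ is good},\qquad|g_m(i+1)-g_m(i)|\le1,\qquad g_{m+1}\ge g_m+s .
\]
The polygonal lines $\Gamma_m$ through the points $L(i,g_m(i))$ are therefore $1$-Lipschitz graphs, at mutual distance at least $sL/\sqrt2\ge4\lambda$. They are covered by the squares $\overline{Q_L(Lz)}$ with $z$ good.
\smallskip

\textbf{Step three:} \textit{the paths.}
The sites whose cells meet $\Gamma_m$ lie within distance $L/2$ of $\Gamma_m$. They contain a path without repetitions, with steps of length at most $L$, that starts to the left of the row and ends to its right. Keep a portion that crosses the row and lies inside it. Its end sites are within distance $L<\lambda/2$ of the two sides, which is b). Step one gives a), f) and g).

Paths in the same row are at distance at least $4\lambda-L\ge3\lambda$, and paths in different rows at distance at least $2t/(5\e)-L$. This is e). Finally, each path has at least $t/(L\e)-1$ sites in each dilated tile of its row. It has at most $CLt/(\alpha^2\e)$ sites there, with $C$ absolute, because the balls of radius $\alpha$ around them are disjoint and lie within distance $L$ of a $1$-Lipschitz graph. Since $M\e/t\to1/(4sL)$, property d) holds with a constant $\Upsilon_0$ that depends only on $\alpha$ and $\lambda$.\qed

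\end{document}
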